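\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Coa}{\mathrm{Coa}}
\newcommand{\BijCoa}{\mathrm{BijCoa}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\propg}{prop}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
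\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[Gelfand-type duality by averaging]{Gelfand-type duality for Roe algebras by averaging over signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L40, 51F30}

\begin{abstract}
We give a short, self-contained proof that the outer automorphism group of the Roe algebra of a uniformly locally finite metric space is its group of coarse equivalences up to closeness. The theorem is due to Braga and Vignati for spaces with property A, and to Mart\'inez and Vigolo in general. Our proof covers the general case. Its key step is an exact formula which writes the unitary implementing an automorphism as an average over random signs. The same formula yields the corresponding theorem for uniform Roe algebras.
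\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

The large-scale symmetries of a metric space $X$ are its coarse equivalences. Once maps at bounded distance from each other are identified, they form a group, $\Coa(X)$. Gelfand duality recovers the homeomorphisms of a locally compact space from its algebra of continuous functions, and one would like to recover $\Coa(X)$ from a \cstar-algebra in the same way.

For a uniformly locally finite space, the natural candidate is the Roe algebra $\cst(X)$, which is an ideal in the algebra $\BD(X)$ of band-dominated operators (see \S\ref{SecPrelim} for definitions). A coarse equivalence of $X$ gives an automorphism of $\cst(X)$, determined up to conjugation by a unitary of $\BD(X)$. It therefore gives an element of
\[
\Out(\cst(X))=\Aut(\cst(X))/\Inn(\BD(X)).
\]

\begin{problem*}[{\cite[\S1]{BV}}]
Does this correspondence identify $\Coa(X)$ with $\Out(\cst(X))$?
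\end{problem*}

The main theorem of Braga and Vignati, \cite[Theorem B]{BV}, says that it does when $X$ has Yu's property A. Mart\'inez and Vigolo later removed that hypothesis (\cite[Theorem B]{MV}). The purpose of this paper is to give a simpler proof of the general statement.

\begin{theoremi}\label{thm:main}
For every uniformly locally finite metric space $X$, the canonical map $\Coa(X)\to\Out(\cst(X))$ is an isomorphism of groups.
\end{theoremi}

The content of Theorem~\ref{thm:main} is surjectivity, which follows from the next result. In its statement, $\cst(X,H)$ is the Roe algebra if $H$ is infinite-dimensional, and the uniform Roe algebra $\cstu(X)$ if $H=\C$. An operator \emph{covers} a map if its matrix is supported within bounded distance of the graph of that map.

\begin{theoremi}\label{thm:cover}
Let $X$ and $Y$ be uniformly locally finite metric spaces, let $H\neq0$ be a separable Hilbert space, and let $U\colon\ell_2(X,H)\to\ell_2(Y,H)$ be a unitary with $U\cst(X,H)U^*=\cst(Y,H)$. Then there is a coarse equivalence $f\colon X\to Y$ such that $U$ is a norm limit of operators covering $f$.
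\end{theoremi}

For infinite-dimensional $H$, this is \cite[Theorem 4.5]{MV}. The shortest earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{MV}, which takes the uniform approximability theorem and the multiplier theorem of \cite{BV} as inputs. A self-contained treatment, in much greater generality, is given in the memoir \cite{MVmemoir}. Like these proofs, ours has three steps, and the plan of the first two goes back to \v{S}pakula and Willett (\cite{SW}).

The first step is uniform approximability: $\Ad(U)$ sends all contractions of a given propagation close to operators of a common propagation. In \cite[\S3]{BV} this takes a Baire category argument, adapted from Braga and Farah (\cite[Lemma 4.9]{BF}), and a series of reductions. We keep the reduction to disjointly supported operators, and then finish in one line by the dominated convergence theorem (Theorem~\ref{ThmUnif}).

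The second step finds $f$. Here we follow the concentration argument of Mart\'inez and Vigolo, which is already short (Lemmas~\ref{LemmaNear} and~\ref{LemmaMap}).

The third step passes from an estimate on each column of $U$ to an estimate on $U$ itself. The difficulty is that the errors in different columns may accumulate. In \cite[\S5]{BV} this is handled by property A, through operator norm localisation and the theorem of \v{S}pakula and Zhang on quasi-local operators. In \cite{MV} one cuts $U$ down by finite-rank projections and corrects each cut-down by a unitary of propagation zero, whose construction needs $\dim H=\infty$. We replace this step by the identity
\begin{equation}\label{EqKey}
U=\E\big[(Uu_\sigma U^*)\,Tu_\sigma D^{-1}\big].
\end{equation}
Here $u_\sigma$ is a random diagonal matrix of signs, $T$ is a fixed truncation of $U$ to a neighbourhood of the graph of $f$, and $D$ is the diagonal of $U^*T$. The operators $Tu_\sigma D^{-1}$ cover $f$, and the operators $Uu_\sigma U^*$ are uniformly approximable, so Theorem~\ref{thm:cover} can be read off from \eqref{EqKey}. We never need $T$ to be close to $U$, only $D$ to be invertible, and invertibility can be checked one column at a time.

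Averaging over a group to produce an intertwiner is a classical device. Its combination with uniform approximability is due to Lorentz and Willett, who used it to study derivations of uniform Roe algebras (\cite{LW}). Random diagonal unitaries are used to find large matrix entries in \cite{MV} and, for uniform Roe algebras and without Baire category, by T.~Zhang (\cite{Zhang}). What we believe to be new is formula \eqref{EqKey} and the averaging proof of Theorem~\ref{ThmUnif}.

In \S\ref{SecPrelim} we fix notation and recall the canonical map. Uniform approximability is proved in \S\ref{SecUnif}, and Theorems~\ref{thm:main} and~\ref{thm:cover} in \S\ref{SecMain}. These sections use only textbook functional analysis. In \S\ref{SecApp} we deduce the results of \cite{BV} on multipliers, Cartan masas and uniform Roe algebras, all without property A.

\section{Notation and preliminaries}\label{SecPrelim}

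Throughout, $(X,d)$ and $(Y,\partial)$ are nonempty metric spaces which are \emph{uniformly locally finite} (\emph{u.l.f.}): for each $r$, the closed balls $B_r(x)$ have uniformly bounded cardinality. Such spaces are countable. We put $B_r(A)=\bigcup_{x\in A}B_r(x)$.

Let $H\neq0$ be a separable Hilbert space. For $A\subseteq X$, let $\chi_A$ be the projection of $\ell_2(X,H)$ onto $\ell_2(A,H)$, and let $\chi_x=\chi_{\{x\}}$. The \emph{entries} of a bounded operator $a$ on $\ell_2(X,H)$ are the operators $\chi_xa\chi_{x'}$, and its \emph{propagation} is
\[
\propg(a)=\sup\{d(x,x')\mid \chi_xa\chi_{x'}\neq0\}.
\]
Let $\BD(X,H)$ be the norm closure of the operators of finite propagation, and let $\cst(X,H)$ be the ideal of its elements with compact entries. When $\dim H=\infty$, these are the \emph{band-dominated algebra} $\BD(X)$ and the \emph{Roe algebra} $\cst(X)$. When $H=\C$, both are the \emph{uniform Roe algebra} $\cstu(X)$.

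We need two standard facts. First, if $a\in\cst(X,H)$ and $F\subseteq X$ is finite, then $\chi_Fa$ is compact, being the norm limit of $\chi_Fa\chi_{B_r(F)}$ as $r\to\infty$.

Second, every $^*$-isomorphism $\Phi\colon\cst(X,H)\to\cst(Y,H)$ has the form $\Ad(U)\colon a\mapsto UaU^*$ for a unitary $U$, which is unique up to a scalar (\cite[Lemma 3.1]{SW}). Indeed, the compact operators form the smallest nonzero closed ideal of each algebra. So $\Phi$ restricts to an isomorphism between the compacts, and this restriction is implemented by such a $U$. For $a\in\cst(X,H)$ and compact $k$ we get $\Phi(a)UkU^*=UakU^*$, whence $\Phi(a)=UaU^*$.

\subsection{Coarse geometry}
A map $f\colon X\to Y$ is \emph{coarse} if
\[
\sup\{\partial(f(x),f(x'))\mid d(x,x')\le r\}<\infty\quad\text{for all }r.
\]
Two maps $f,f'\colon X\to Y$ are \emph{close} if $\sup_x\partial(f(x),f'(x))<\infty$. A coarse map $f$ is a \emph{coarse equivalence} if it has a \emph{coarse inverse}, that is, a coarse map $g\colon Y\to X$ with $f\circ g$ close to $\Id_Y$ and $g\circ f$ close to $\Id_X$.

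\begin{definition}
Let $f\colon X\to Y$ and $s\ge0$. A bounded operator $a\colon\ell_2(X,H)\to\ell_2(Y,H)$ is \emph{$(f,s)$-supported} if $\chi_ya\chi_x=0$ whenever $\partial(y,f(x))>s$. It \emph{covers} $f$ if it is $(f,s)$-supported for some $s$. For any bounded $a$ we set
\[
\nu_{f,s}(a)=\inf\{\|a-b\|\mid b\text{ is $(f,s)$-supported}\},
\]
and we abbreviate $\nu_{\Id,s}$ to $\nu_s$.
\end{definition}

Close maps are covered by the same operators, and covering the identity means having finite propagation. If $a$ covers $f$ and $b$ covers a coarse map $h$, then $ba$ covers $h\circ f$. If $a$ covers a coarse equivalence, then $a^*$ covers its coarse inverse.

Each $\nu_{f,s}$ is a seminorm which is dominated by the norm and decreases with $s$. An operator $a$ lies in $\BD(X,H)$ exactly when $\nu_s(a)\to0$ as $s\to\infty$. Comparing $a$ with operators of propagation at most $s$ gives
\begin{align}
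\|\chi_Aa\chi_B\|&\le\nu_s(a)&&\text{if }d(A,B)>s,\label{EqCorner}\\
\nu_{f,s+t}(ab)&\le\nu_s(a)\|b\|&&\text{if $b$ is $(f,t)$-supported.}\label{EqProduct}
\end{align}

\subsection{The canonical map}\label{SubsecCanonical}
The following is well known; compare \cite[\S2]{BV}.

\begin{proposition}\label{PropCover}
Let $f,f'\colon X\to Y$ be coarse equivalences.
\begin{enumerate}
\item\label{ItemExists} If $\dim H=\infty$, then some unitary covers $f$.
\item\label{ItemIso} If a unitary $w$ covers $f$, then $\Ad(w)$ maps $\BD(X,H)$ onto $\BD(Y,H)$ and $\cst(X,H)$ onto $\cst(Y,H)$.
\item\label{ItemClose} If unitaries $w$ and $w'$ cover $f$ and $f'$, then $w'w^*\in\BD(Y,H)$ if and only if $f$ and $f'$ are close.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be a coarse inverse of $f$.

\eqref{ItemExists} Let $\pi\colon Y\to f(X)$ be the identity on $f(X)$ and $f\circ g$ elsewhere, so that $\pi$ is close to $\Id_Y$. For $z\in f(X)$, the spaces $\ell_2(f^{-1}(z),H)$ and $\ell_2(\pi^{-1}(z),H)$ are separable and infinite-dimensional. Choose a unitary between them for each $z$, and take the direct sum.

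\eqref{ItemIso} As $w^*$ covers $g$, the map $\Ad(w)$ preserves finiteness of propagation. Also, for each $y$ there is a finite $F\subseteq X$ with $\chi_yw=\chi_yw\chi_F$, so $\chi_ywaw^*$ is compact for $a\in\cst(X,H)$. The same holds for $w^*$.

\eqref{ItemClose} The unitary $v=w'w^*$ is $(h,s)$-supported for $h=f'\circ g$ and some $s$, and $f$ is close to $f'$ exactly when $h$ is close to $\Id_Y$. In that case $v$ has finite propagation. Conversely, if $v\in\BD(Y,H)$, pick $r$ with $\nu_r(v)<1$. For every $y$ we have $\|\chi_{B_s(h(y))}v\chi_y\|=1$, so $\partial(y,h(y))\le r+s$ by \eqref{EqCorner}.
\end{proof}

Let $\dim H=\infty$, and let $\Inn(\BD(X))$ be the group of automorphisms of $\cst(X)$ implemented by unitaries of $\BD(X)$. The \emph{canonical map} sends $[f]\in\Coa(X)$ to the coset $\Inn(\BD(X))\circ\Ad(w)$, where $w$ is any unitary covering $f$. It is well defined and injective, by Proposition~\ref{PropCover} and because implementing unitaries are unique up to a scalar. The unitaries constructed in \cite[\S2]{BV} cover $f$, so this is the map considered there. Normality of $\Inn(\BD(X))$ will come out of the proof of Theorem~\ref{thm:main}.

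\subsection{Averaging over signs}
For a countable set $I$, we give $\{-1,1\}^I$ the product topology and the uniform product measure, and write $\E$ for the expectation. If $\sigma\mapsto b_\sigma$ is a bounded and strongly continuous family of operators, then it is weak$^*$ continuous, and $\E[b_\sigma]$ denotes its weak$^*$ integral. Every family averaged below is of this kind.

For $\sigma\in\{-1,1\}^X$, let $u_\sigma=\sum_x\sigma_x\chi_x$, a self-adjoint unitary of propagation zero. (Infinite sums of operators are taken in the strong topology.) Since $\E[\sigma_x\sigma_{x'}]=0$ for $x\neq x'$, comparing entries gives
\begin{equation}\label{EqDiagonal}
\E[u_\sigma au_\sigma]=\sum_{x\in X}\chi_xa\chi_x\qquad\text{for all }a\in\cB(\ell_2(X,H)).
\end{equation}

\begin{lemma}\label{LemmaJensen}
Each seminorm $\nu=\nu_{f,s}$ is weak$^*$ lower semicontinuous, and $\nu(\E[b_\sigma])\le\E[\nu(b_\sigma)]$ for every family $(b_\sigma)$ as above.
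\end{lemma}

\begin{proof}
The $(f,s)$-supported operators form a weak$^*$ closed subspace. By the Hahn--Banach theorem, $\nu(a)=\sup_\varphi|\varphi(a)|$, where $\varphi$ runs over the weak$^*$ continuous functionals of norm at most one which vanish on that subspace. Hence $\nu$ is lower semicontinuous, and in particular $\sigma\mapsto\nu(b_\sigma)$ is measurable. For each such $\varphi$ we have $|\varphi(\E[b_\sigma])|\le\E|\varphi(b_\sigma)|\le\E[\nu(b_\sigma)]$.
\end{proof}

\section{Uniform approximability}\label{SecUnif}

The following is in force until the end of the proof of Theorem~\ref{thm:cover}. It is symmetric, so whatever we prove for $U$ also holds for $U^*$.

\begin{assumption}
$U\colon\ell_2(X,H)\to\ell_2(Y,H)$ is a unitary such that $U\cst(X,H)U^*=\cst(Y,H)$.
\end{assumption}

This section proves a version of \cite[Theorem 3.4]{BV}. The operator $a$ in the statement need not have compact entries, so the result applies to the unitaries $u_\sigma$.

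\begin{theorem}\label{ThmUnif}
For all $r\ge0$ and $\eps>0$ there is $s\ge0$ such that $\nu_s(UaU^*)\le\eps$ for every contraction $a\in\cB(\ell_2(X,H))$ with $\propg(a)\le r$.
\end{theorem}

We first deal with finite subsets of $X$, by a condensed form of an argument from the proof of \cite[Theorem 3.4]{BV}.

\begin{lemma}\label{LemmaFinite}
For every finite $E\subseteq X$ and $\eps>0$ there is a finite $G\subseteq Y$ with $\|\chi_{Y\setminus G}U\chi_E\|\le\eps$.
\end{lemma}

\begin{proof}
Otherwise $\|\chi_EU^*\chi_{Y\setminus G}\|>\eps$ for all finite $G$. We can then choose unit vectors $\eta_n\in\ell_2(Y,H)$, $n\in\N$, with finite and pairwise disjoint supports, such that $\|\chi_EU^*\eta_n\|>\eps$. Let $q$ be the projection onto the closed span of $\{\chi_y\eta_n\mid y\in Y,\ n\in\N\}$. It has propagation zero and entries of rank at most one, so $q\in\cst(Y,H)$. Hence $\chi_EU^*q=\chi_E(U^*qU)U^*$ is compact. As $(\eta_n)_n$ is orthonormal, $\chi_EU^*\eta_n=\chi_EU^*q\eta_n\to0$, a contradiction.
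\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUnif}]
Suppose the statement fails for $r$ and $2\eps$. We construct pairwise disjoint finite sets $F_n\subseteq X$ and finite-rank contractions $a_n=\chi_{F_n}a_n\chi_{F_n}$ such that
\[
\propg(a_n)\le r\quad\text{and}\quad\nu_n(Ua_nU^*)>\eps\qquad\text{for all }n\in\N.
\]

At stage $n$, let $F=\bigcup_{m<n}F_m$ and $E=B_r(F)$. Lemma~\ref{LemmaFinite} gives a finite $G\subseteq Y$ with $\|\chi_{Y\setminus G}U\chi_E\|\le\eps/4$. Let $s=\max\{n,\diam(G)\}$, and pick a contraction $a$ with $\propg(a)\le r$ and $\nu_s(UaU^*)>2\eps$. Write $a=b+c$, where $b=\chi_{X\setminus F}a\chi_{X\setminus F}$. Then $c=\chi_Ec\chi_E$ and $\|c\|\le2$, so
\[
\nu_s(UcU^*)\le\|UcU^*-\chi_GUcU^*\chi_G\|\le2\|c\|\,\|\chi_{Y\setminus G}U\chi_E\|\le\eps.
\]
Therefore $\nu_n(UbU^*)\ge\nu_s(UbU^*)>\eps$. Now $b$ is the weak$^*$ limit of $pap$, as $p$ increases through the finite-rank projections of propagation zero below $\chi_{X\setminus F}$. By lower semicontinuity, $\nu_n(UpapU^*)>\eps$ for one such $p$. Put $a_n=pap$ and $F_n=\{x\mid p\chi_x\neq0\}$.

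For $\sigma\in\{-1,1\}^\N$, the block-diagonal sum $a_\sigma=\sum_n\sigma_na_n$ is a contraction with propagation at most $r$ and compact entries. Thus $Ua_\sigma U^*\in\cst(Y,H)$, and so $\nu_n(Ua_\sigma U^*)\to0$ for every $\sigma$. Since $a_n=\E[\sigma_na_\sigma]$, Lemma~\ref{LemmaJensen} and dominated convergence give
\[
\eps<\nu_n(Ua_nU^*)\le\E\big[\nu_n(Ua_\sigma U^*)\big]\longrightarrow0,
\]
a contradiction.
\end{proof}

\section{Proof of the main result}\label{SecMain}

\subsection{Finding the coarse equivalence}
The arguments in this subsection are those of \cite[\S2 and \S3]{MV}, in particular of \cite[Proposition 3.2]{MV}.

\begin{lemma}\label{LemmaNear}
For every $r\ge0$ there is $\rho(r)\ge0$ with the following property. If $E\subseteq X$ has diameter at most $r$, and $A,B\subseteq Y$ satisfy $\|\chi_AU\chi_E\|>1/2$ and $\|\chi_BU\chi_E\|>1/2$, then $\partial(A,B)\le\rho(r)$.
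\end{lemma}

\begin{proof}
Let $\rho(r)$ be the number given by Theorem~\ref{ThmUnif} for $r$ and $\eps=1/4$. Pick unit vectors $\xi,\eta\in\ell_2(E,H)$ with $\|\chi_AU\xi\|>1/2$ and $\|\chi_BU\eta\|>1/2$. The contraction $a=\langle\,\cdot\,,\eta\rangle\xi$ has propagation at most $r$, and
\[
\|\chi_AUaU^*\chi_B\|=\|\chi_AU\xi\|\,\|\chi_BU\eta\|>1/4\ge\nu_{\rho(r)}(UaU^*).
\]
Now apply \eqref{EqCorner}.
\end{proof}

\begin{lemma}\label{LemmaMap}
There are a coarse equivalence $f\colon X\to Y$ and $t\ge0$ such that
\[
\|\chi_{Y\setminus B_t(f(x))}U\chi_x\|\le1/2\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Theorem~\ref{ThmUnif}, applied to $U^*$, gives $r$ with $\nu_r(U^*u_\sigma U)\le1/2$ for all $\sigma\in\{-1,1\}^Y$. Fix $x\in X$ and a unit vector $\xi$ supported at $x$, and let $p=\chi_{B_r(x)}$. By \eqref{EqCorner}, the unit vector $U^*u_\sigma U\xi$ satisfies $\|(1-p)U^*u_\sigma U\xi\|\le1/2$. Using \eqref{EqDiagonal} on $Y$, we get
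\[
\frac34\le\E\|pU^*u_\sigma U\xi\|^2
=\Big\langle\sum_{y\in Y}\chi_yUpU^*\chi_y\,U\xi,\,U\xi\Big\rangle
\le\sup_{y\in Y}\|\chi_yUp\|^2.
\]
The same argument applies with $U$ and $U^*$ exchanged. Hence, after enlarging $r$, there are maps $f\colon X\to Y$ and $g\colon Y\to X$ such that
\[
\|\chi_{f(x)}U\chi_{B_r(x)}\|>1/2\quad\text{and}\quad\|\chi_{B_r(y)}U\chi_{g(y)}\|>1/2
\]
for all $x\in X$ and $y\in Y$. Let $t=\rho(2r)$. We apply Lemma~\ref{LemmaNear} three times.
\begin{itemize}
\item If $d(x,x')\le k$, take $E=B_{r+k}(x)$, $A=\{f(x)\}$ and $B=\{f(x')\}$. This gives $\partial(f(x),f(x'))\le\rho(2r+2k)$, so $f$ is coarse.
\item Take $E=B_r(g(y))$, $A=\{f(g(y))\}$ and $B=B_r(y)$. This gives $\partial(f(g(y)),y)\le t+r$, so $f\circ g$ is close to $\Id_Y$.
\item Take $E=B_r(x)$, $A=\{f(x)\}$ and $B=Y\setminus B_t(f(x))$. As balls are finite, $\partial(A,B)>t$. Hence $\|\chi_BU\chi_x\|\le\|\chi_BU\chi_E\|\le1/2$.
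\end{itemize}
By symmetry, $g$ is coarse and $g\circ f$ is close to $\Id_X$.
\end{proof}

\subsection{The averaging formula}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $f$ and $t$ be given by Lemma~\ref{LemmaMap}, write $Y_x=B_t(f(x))$, and define
\[
T=\sum_{x\in X}\chi_{Y_x}U\chi_x.
\]
To see that $T$ is bounded, let $g$ be a coarse inverse of $f$. The set $\{x\mid y\in Y_x\}$ lies in a ball around $g(y)$ whose radius does not depend on $y$. As $X$ is u.l.f., there is $N$ such that each of these sets has at most $N$ elements. For finitely supported $\xi$, the Cauchy--Schwarz inequality gives
\[
\|T\xi\|^2=\sum_{y}\Big\|\sum_{x:\,y\in Y_x}\chi_yU\chi_x\xi\Big\|^2\le N\sum_{x,y}\|\chi_yU\chi_x\xi\|^2=N\|\xi\|^2.
\]
So $T$ is a bounded $(f,t)$-supported operator.

By \eqref{EqDiagonal},
\[
D:=\E[u_\sigma U^*Tu_\sigma]=\sum_{x\in X}\chi_xU^*\chi_{Y_x}U\chi_x.
\]
This operator is block diagonal, and $\|1-D\|=\sup_x\|\chi_{Y\setminus Y_x}U\chi_x\|^2\le1/4$. Hence $D$ is invertible and $D^{-1}$ has propagation zero. Multiplying the definition of $D$ by $U$ on the left and by $D^{-1}$ on the right, we obtain \eqref{EqKey}:
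\[
U=\E\big[(Uu_\sigma U^*)\,Tu_\sigma D^{-1}\big].
\]
Each $Tu_\sigma D^{-1}$ is $(f,t)$-supported. By Lemma~\ref{LemmaJensen} and \eqref{EqProduct},
\[
\nu_{f,s+t}(U)\le\|T\|\,\|D^{-1}\|\,\sup_\sigma\nu_s(Uu_\sigma U^*).
\]
By Theorem~\ref{ThmUnif}, the right-hand side tends to $0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi=\Ad(U)\in\Aut(\cst(X))$. Let $f$ be given by Theorem~\ref{thm:cover}, and let $w$ be a unitary covering $f$. If $b$ covers $f$, then $bw^*$ has finite propagation. As $U$ is a norm limit of such operators $b$, the unitary $v=Uw^*$ belongs to $\BD(X)$, and
\[
\Phi=\Ad(v)\circ\Ad(w).
\]
So the canonical map is surjective. We saw in \S\ref{SubsecCanonical} that it is injective.

Both $v$ and $w$ normalise $\BD(X)$, hence so does $U$. Since $\Phi$ was arbitrary, $\Inn(\BD(X))$ is normal in $\Aut(\cst(X))$, and $\Out(\cst(X))$ is a group. Finally, if $w$ and $w'$ cover $f$ and $f'$, then $ww'$ covers $f\circ f'$, so the canonical map is a homomorphism.
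\end{proof}

\section{Applications}\label{SecApp}

\subsection{The multiplier algebra}
The next result is \cite[Theorem 4.1]{BV}. In \cite{BV} and \cite{MV} it comes before Theorem~\ref{thm:main}; here it is a consequence.

\begin{corollary}
For every u.l.f.\ metric space $X$, the multiplier algebra of $\cst(X)$ is $\BD(X)$.
\end{corollary}

\begin{proof}
The multiplier algebra is the idealiser of $\cst(X)$ in $\cB(\ell_2(X,H))$. It contains $\BD(X)$ and is spanned by its unitaries. Let $U$ be one of these. Then $\Ad(U)\in\Aut(\cst(X))$, so $U=vw$ for a unitary $v\in\BD(X)$ and an $(f,s)$-supported unitary $w$, for some $f$ and $s$. In particular $w$ is a multiplier.

Let $p\in\cst(X)$ be a projection of propagation zero whose diagonal entries have rank one. Then $wp\in\cst(X)$, so $\nu_r(wp)<1$ for some $r$. As $\|\chi_{B_s(f(x))}wp\chi_x\|=1$, inequality \eqref{EqCorner} gives $d(x,f(x))\le r+s$ for all $x$. Thus $w$ has finite propagation, and $U\in\BD(X)$.
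\end{proof}

\subsection{Cartan masas}
For an orthonormal basis $\bar\xi=(\xi_n)_{n\in\N}$ of $H$, let $\ell_\infty(X,\bar\xi)$ consist of the elements of $\cst(X)$ which are diagonal in the basis $(\delta_x\otimes\xi_n)_{x,n}$. For spaces with property A, the following is proved in \cite[\S5]{BV}.

\begin{corollary}
Let $X$ and $Y$ be u.l.f.\ metric spaces, let $\Phi\colon\cst(X)\to\cst(Y)$ be an isomorphism, and let $\bar\xi$ and $\bar\zeta$ be orthonormal bases of $H$. Then $\Ad(v)\circ\Phi$ maps $\ell_\infty(X,\bar\xi)$ onto $\ell_\infty(Y,\bar\zeta)$ for some unitary $v\in\BD(Y)$.
\end{corollary}

\begin{proof}
Write $\Phi=\Ad(U)$, and let $f$ be given by Theorem~\ref{thm:cover}. In the proof of Proposition~\ref{PropCover}\eqref{ItemExists}, choose each summand so that it maps the basis vectors $\delta_x\otimes\xi_n$ of its domain bijectively to the basis vectors $\delta_y\otimes\zeta_m$ of its range. If $w$ is the resulting unitary, then $\Ad(w)$ maps $\ell_\infty(X,\bar\xi)$ onto $\ell_\infty(Y,\bar\zeta)$. Take $v=wU^*$, which lies in $\BD(Y)$ as in the proof of Theorem~\ref{thm:main}.
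\end{proof}

\subsection{Uniform Roe algebras}
Let $\BijCoa(X)$ be the group of closeness classes of bijective coarse equivalences of $X$. A bijection $h\colon X\to Y$ is covered by the unitary $w_h\colon\delta_x\mapsto\delta_{h(x)}$.

Under property A, the next result was deduced in \cite[Theorem A]{BV} from work of White and Willett (\cite{WW}). Vignati recently proved it in general, using the Higson corona (\cite{Vignati}). Since Theorem~\ref{thm:cover} allows $H=\C$, only a matching argument remains. The use of Hall's theorem here comes from \cite{WW}, and Hall's condition is also obtained from an invertible operator in \cite{Zhang}.

\begin{corollary}
Let $X$ and $Y$ be u.l.f.\ metric spaces. Every isomorphism $\cstu(X)\to\cstu(Y)$ equals $\Ad(vw_h)$ for a unitary $v\in\cstu(Y)$ and a bijective coarse equivalence $h\colon X\to Y$. Consequently, $[h]\mapsto[\Ad(w_h)]$ is an isomorphism from $\BijCoa(X)$ onto $\Aut(\cstu(X))/\Inn(\cstu(X))$.
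\end{corollary}

\begin{proof}
Let $U$ implement the isomorphism. Theorem~\ref{thm:cover} gives a coarse equivalence $f$, a number $s$ and an $(f,s)$-supported operator $b$ with $\|U-b\|<1$. In particular $b$ is invertible. Join $x\in X$ to $y\in Y$ when $\partial(y,f(x))\le s$. In this bipartite graph every vertex has finitely many neighbours. If $A\subseteq X$ is finite and $A'$ is its set of neighbours, then $b$ maps $\ell_2(A)$ injectively into $\ell_2(A')$, so $|A|\le|A'|$. Using $b^*$, the same holds for finite subsets of $Y$.

Hall's marriage theorem (\cite{Hall}) says that a family of finite sets has distinct representatives if, for every $k$, any $k$ of its members have at least $k$ elements in their union. So there are injections $X\to Y$ and $Y\to X$ along edges. The Cantor--Schr\"oder--Bernstein construction turns them into a bijection $h\colon X\to Y$ along edges. Then $h$ is close to $f$, so $h$ is a coarse equivalence and $w_h$ covers $f$. As before, $v=Uw_h^*\in\cstu(Y)$. The last assertion now follows from Proposition~\ref{PropCover}, parts \eqref{ItemIso} and \eqref{ItemClose}, and from $w_hw_{h'}=w_{h\circ h'}$.
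\end{proof}

\end{document}
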